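\documentclass{appolb}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tR}{t_{\mathrm R}}

\begin{document}
\title{Temperature Fluctuation in a Thermal Bath beyond the Relaxation Time Approximation: the Exact Late-Time Law for $\varphi^4$ Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The evolution of an inhomogeneous temperature fluctuation is derived from the linearized Boltzmann Transport Equation with the complete collision integral of classical massless $\varphi^4$ particles. At non-zero wave number $k$ the equation is shown to separate in spheroidal momentum coordinates. For every $k>0$ we prove that the fluctuation oscillates at late times with the envelope $t^{5/4+\re\alpha}e^{-2\sqrt t}$ and a phase shift $\im\alpha\,\ln t$, in units of the collision time. The complex exponent $\alpha(k)$ is the leading eigenvalue of an explicit ordinary differential operator. The amplitude is also obtained, and it never vanishes. The role of viscosity is discussed.
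\end{abstract}

\section{Introduction}

An unevenly heated medium becomes uniform through two processes. Particles stream between its hot and cold zones, and collisions redistribute their energy. How long a temperature fluctuation survives is of interest for any hot system, including the matter formed in heavy-ion collisions.

Bhattacharyya, Garg, Sahoo and Samantray~\cite{source} studied this question for massless Boltzmann particles, using the Boltzmann Transport Equation (BTE) in the Relaxation Time Approximation (RTA). For a Fourier mode of the inverse temperature, relative to its initial value, they found
\begin{equation}
\Delta\beta_{\rm rel}(k;t)=e^{-t/\tR}\,\frac{\sin kt}{kt}.
\label{old}
\end{equation}
The energy of a scattered particle is not returned to the medium here, so the formula is restricted to $t\ll\tR$.

The RTA with conservation laws was solved by Romatschke~\cite{rom}. Kurkela and Wiedemann~\cite{kw} let the relaxation time grow with momentum. They found two cuts ending at the frequencies $\pm k$, and a stretched exponential tail which outlives sound. In their model a hard particle decays directly into the bath, and they left open what a true collision integral would add.

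For $\varphi^4$ scattering, Denicol and Noronha~\cite{dn} diagonalized the covariant collision operator. This does not solve the BTE, because that operator commutes with neither the energy nor the streaming term. At $k=0$, a cut reaching zero frequency was found in Refs.~\cite{moore,rocha}, and Gavassino~\cite{gav} proved that there is no spectral gap. At $k\neq0$ the response to a temperature perturbation has been computed numerically~\cite{os,dos,ss}. For massive particles with soft cross sections, upper bounds on the decay are known~\cite{strain}.

In the present work the complete $\varphi^4$ collision integral is kept, and the exact late-time form of $\Delta\beta_{\rm rel}$ is derived for every $k>0$. The result is Eq.~(\ref{main}). Its stretched exponential is the one anticipated in Refs.~\cite{kw,gav}. The separation of variables, the $k$-dependent complex exponent and the amplitude are, to our knowledge, new.

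\section{Method}

We first turn the BTE into a differential equation. We then continue its Laplace transform to a cut plane, compute the jump across the cuts by separating variables, and transform back.

\subsection{The transport equation}

Consider a static bath of temperature $T=1/\beta$ and density $n_0$, with isotropic total cross section $g/E_{\rm cm}^2$. Write $f=e^{-\beta p}(1+\phi)$. The linearized BTE is $p^\nu\partial_\nu\phi=\hat L\phi$. By Ref.~\cite{dn}, $\hat L$ has the complete set of eigenfunctions $p^\ell L_n^{(2\ell+1)}(\beta p)Y_{\ell m}(\hat p)$, with eigenvalues
\begin{equation}
-\frac{T}{\tR}\left[\frac{n+\ell-1}{n+\ell+1}+\delta_{n0}\delta_{\ell0}\right],
\qquad \tR\equiv\frac{4T^2}{g n_0}.
\label{spec}
\end{equation}
We measure momenta in units of $T$, and times and lengths in units of $\tR$.

Fix $k>0$. Let $\mu=\hat k\cdot\hat p$, $a=p(1+\mu)/2$ and $b=p(1-\mu)/2$. For axially symmetric functions define
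\[
\langle h\rangle=\int\frac{d^3p}{4\pi p}\,e^{-p}h=\int_0^\infty\!\!\int_0^\infty e^{-a-b}h\,da\,db ,
\]
so that $\langle p^n\rangle=(n+1)!$. We work in the corresponding $L^2$ space; brackets never imply complex conjugation. Differential operators are defined by their Friedrichs forms, which select the solutions regular at finite end points. With $\mathcal L_x=-x\partial_x^2-(1-x)\partial_x$, put
\[
N=1-p\nabla_p^2+\vec p\cdot\vec\nabla_p=1+\mathcal L_a+\mathcal L_b .
\]
By Laguerre's equation, $N$ equals $n+\ell+1$ on the eigenfunctions above. Hence, with $\Pi h=\langle h\rangle$, the BTE is exactly
\begin{equation}
p\,(\partial_t+ik\mu)\phi=(K-1)\phi,\qquad K=2(N+\Pi)^{-1}.
\label{bte}
\end{equation}
The operator $K$ is compact, and $0<K\le1$.

The initial state is that of Ref.~\cite{source}, $f=e^{-\beta p(1+\Delta\beta)}$ with isotropic $\Delta\beta$. At later times we read the fluctuation from the energy density $\epsilon$ as $-\delta\epsilon/4\epsilon$. For distributions of the form used in Ref.~\cite{source}, this is the angular average taken there. Thus
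\begin{equation}
\Delta\beta_{\rm rel}(k;t)=\tfrac1{24}\langle p^2\phi(t)\rangle,\qquad \phi(0)=p .
\end{equation}

In the norm $\langle p|\phi|^2\rangle^{1/2}$ the form of $1-K$ is non-negative and closed, and $ik\mu$ is bounded and anti-Hermitian. So Eq.~(\ref{bte}) generates an analytic contraction semigroup. The Laplace transform $G(s)$ of $\Delta\beta_{\rm rel}$ is holomorphic outside the half-strip $\re s\le0$, $|\im s|\le k$, and is bounded by the inverse distance from it.

Set
\[
A=s+ik,\quad B=s-ik,\quad W=1+Aa+Bb,\quad H=N-\frac2W .
\]
The transformed equation is $(W-K)\tilde\phi=p^2$. For $h=W\tilde\phi$ it becomes
\[
(H+\Pi)h=q,\qquad q=(N+\Pi)p^2=3p^2-6p+6 .
\]
The operator $H+\Pi$ has compact resolvent and is invertible for $\re s\ge0$. Indeed, a null vector gives $W\phi=K\phi$. Since $\re W\ge1\ge K$, this forces $K\phi=\phi$, then $(W-1)\phi=0$, and so $\phi=0$.

Using $2\tilde\phi=(N+\Pi)h-q$ and $\langle p^2q\rangle=252$, we obtain
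\begin{equation}
48\,G+252=\langle q(H+\Pi)^{-1}q\rangle
=\langle qH^{-1}q\rangle-\frac{\langle qH^{-1}1\rangle^2}{1+F_{00}},
\label{G}
\end{equation}
where $F_{mn}=\langle p^mH^{-1}p^n\rangle$ and the last form holds wherever $H$ is invertible. It is therefore enough to study $F_{mn}$ for $m,n\le2$.

\subsection{The exponent}

The late-time exponent will come from the operator
\begin{equation}
M=y\partial_y^2+(1-y)\partial_y+V,\qquad V=\frac{2}{1-2iky},
\label{M}
\end{equation}
on $L^2((0,\infty),e^{-y}dy)$. It has compact resolvent. We write $[h]=\int_0^\infty e^{-y}h\,dy$ and $c_0=i/(2k)$.

At infinity the equation $MX=-\nu X$ has solutions behaving as $y^\nu$ and as $e^yy^{-\nu-1}$. An eigenfunction is a multiple of the first. Its asymptotic expansion may be differentiated, and it remains valid when continued along large arcs to $|\arg y|\le\pi$~\cite[Ch.~7]{olver}. The point $y=-c_0$ is a regular singularity with exponents $0$ and $1$. Continuation along the segment from $0$ therefore gives a finite value $X(-c_0)$.

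\begin{lemma}\label{lexp}
All eigenvalues of $M$ have real part below $2$ and imaginary part in $(0,1)$. Exactly one of them, $\alpha=\alpha(k)$, has maximal real part. It is algebraically simple, and $\re\alpha>-1/2$. If its eigenfunction is normalized by $X\sim y^{-\alpha}$ as $y\to+\infty$, then
\begin{equation}
S(k)=\Gamma(1+\alpha)^2\,\Gamma(3-\alpha)^2\,X(-c_0)^2\,\frac{[X]^2}{[X^2]}
\label{S}
\end{equation}
is finite and non-zero.
\end{lemma}

\begin{proof}
Write $V=V_1+iV_2$. For $y>0$ we have $0<V_1<2$, $V_1'<0$ and $0<V_2\le1$, with equality at one point only. Taking expectation values gives the first claim.

Let $E_0>E_1>\dots$ be the eigenvalues of the self-adjoint operator $M_1=V_1-\mathcal L_y$, with real eigenfunctions $X_0>0,X_1,\dots$. Then $E_0\ge[V_1]>0$. We bound the gap through the ratio $X_1/X_0$, a standard device~\cite{swyy}. Put $m=-yX_0'/X_0$ and $\omega=e^{-y}X_0^2$. The eigenvalue equation reads $m'=m^2/y+m+V_1-E_0$, so
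\[
(\omega m')'=\omega\,(V_1'-m^2/y^2)<0 .
\]
As $\omega m'\to0$ at infinity, $m'>0$. The function $u=(X_1/X_0)'$ obeys
\[
-yu''-(2-y-2m)u'+(1+2m')u=(E_0-E_1)u .
\]
Multiplying by $y\omega u$ and integrating gives
\[
(E_0-E_1-1)\int y\omega u^2\,dy=\int\omega\,(y^2u'^2+2ym'u^2)\,dy>0 .
\]
Hence $E_0-E_1>1$.

Now $M$ differs from $M_1+i/2$ by $i(V_2-1/2)$, which has norm $1/2$. While this perturbation is switched on, the spectrum stays in the closed discs of radius $1/2$ about the points $E_j+i/2$. The first disc lies strictly to the right of the others. It therefore contains exactly one eigenvalue $\alpha$, which is simple, and $\re\alpha\ge E_0-1/2$.

It remains to check the factors in Eq.~(\ref{S}). The Gamma functions are finite and non-zero. The eigenvector of $M^\dagger$ is $\bar X$, so simplicity gives $[X^2]\ne0$. If $X(-c_0)=0$, then $X$ is regular at $-c_0$ and hence entire. Its asymptotic forms at $\arg y=\pm\pi$ must then agree, which requires $e^{2\pi i\alpha}=1$ and contradicts $\im\alpha>0$.

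Finally, the moments $x_n=[y^nX]$ and $\xi_n=[y^nVX]$ satisfy
\[
\xi_n=(n+\alpha)x_n-n^2x_{n-1},\qquad 2x_n=\xi_n-2ik\,\xi_{n+1}.
\]
If $x_0=0$, they all vanish by induction, and $X=0$. Thus $[X]\neq0$.
\end{proof}

\subsection{Analytic continuation}

For the moment treat $A$ and $B$ as independent variables, each on the Riemann surface of the logarithm.

\begin{lemma}\label{lcont}
The functions $F_{mn}$ and $G$ are single-valued and meromorphic in the domain
\begin{equation}
|\arg A|<\tfrac{3\pi}2,\qquad |\arg B|<\tfrac{3\pi}2,\qquad |\arg A-\arg B|<2\pi .
\label{dom}
\end{equation}
As a function of $s$, $G$ has no pole on the open segment $(-ik,ik)$. For $s$ near $-ik$ with $|\arg A|\le5\pi/4$, the $F_{mn}$ and $G$ are holomorphic. As $A\to0$ they have limits independent of $\arg A$, and the limit of $1+F_{00}$ is non-zero.
\end{lemma}

\begin{proof}
We use complex scaling~\cite{ac}. Conjugate by $e^{-p/2}$ and substitute $a\to e^{i\theta_a}a$, $b\to e^{i\theta_b}b$, with $|\theta_a|,|\theta_b|<\pi/2$. Then $N$ becomes
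\[
N_\theta=\sum_{x=a,b}\left(-e^{-i\theta_x}\partial_x\,x\,\partial_x+\tfrac14e^{i\theta_x}x\right)
\]
on $L^2(da\,db)$. This is a holomorphic family of sectorial operators with compact inverse. The vectors $p^ne^{-p/2}$, and hence $\Pi$, are also holomorphic in $\theta$.

Call $\theta$ admissible if the numbers $0$, $\arg A+\theta_a$ and $\arg B+\theta_b$ differ pairwise by less than $\pi$. The three terms of $W_\theta$ then lie in one open half-plane, so $1/W_\theta$ is bounded, uniformly in $|A|$ and $|B|$. The admissible $\theta$ form a convex set, which is non-empty precisely on the domain~(\ref{dom}).

An imaginary shift of $\theta$ is a unitary dilation. The eigenvalues of $H_\theta$ and $(H+\Pi)_\theta$, and the scaled matrix elements of their inverses, are therefore independent of the admissible $\theta$. The operator $W_\theta^{-1}N_\theta^{-1}$ is compact and holomorphic, and it is small for large positive $A,B$. The analytic Fredholm theorem now gives the first claim.

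Since $N_\theta^{-1}$ is compact, bounded pointwise convergence of $W_\theta^{-1}$ implies norm convergence of $W_\theta^{-1}N_\theta^{-1}$. At $\theta=0$ this shows that $G$ is continuous on $\re s\ge0$, where $H+\Pi$ is invertible. Poles on the segment are thus excluded.

The same argument applies as $A\to0$, $B\to-2ik$, because finitely many $\theta$ cover $|\arg A|\le5\pi/4$. At $A=0$ the scaling can be undone. There $H+\Pi$ is invertible, and so is $H$, since $\im W^{-1}>0$ for $b>0$. Invertibility of both means that $1+F_{00}\ne0$.
\end{proof}

\subsection{Separation of variables}

Put
\[
c=\frac1B,\qquad R=\frac1B-\frac1A,\qquad \gamma=2c\left(1-\frac cR\right),
\]
and suppose that $R$ is real and positive. For $y>0$ and $0<z<R$ define
\begin{equation}
a=\frac{(R-z)(R+y)}{R},\qquad b=\frac{yz}{R}.
\end{equation}
This maps the half-strip diffeomorphically onto the quadrant $a,b>0$, with Jacobian $\rho=(y+z)/R$. One has $p=R+y-z$ and $|\vec p-R\hat k|=y+z$. These are spheroidal coordinates with foci $0$ and $R\hat k$, familiar from the Coulomb problem~\cite{cr}. Our choice of $R$ makes $W$ factorize:
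\[
W=AB\,(c+y)(c-z),\qquad \frac{2\rho}{W}=\frac{\gamma}{c+y}-\frac{\gamma}{c-z}.
\]
With $Q=z(1-z/R)$, the chain rule gives
\[
\rho\,\big(a|\partial_ah|^2+b|\partial_bh|^2\big)=y(1+y/R)|\partial_yh|^2+Q|\partial_zh|^2 .
\]
Therefore $\rho H=H_y+H_z$ exactly, where
\begin{align}
H_y&=-e^{y}\partial_y\,e^{-y}y\Big(1+\frac yR\Big)\partial_y+\frac yR-\frac{\gamma}{c+y},\nonumber\\
H_z&=-e^{-z}\partial_z\,e^{z}Q\,\partial_z+\frac zR+\frac{\gamma}{c-z}.
\label{sep}
\end{align}
They act with the weights $e^{-y}$ and $e^z$. Each is a bounded perturbation of a non-negative operator with compact resolvent. The substitution $z=-y$ turns $H_z$ into $-H_y$.

First let $\im c\ne0$, with principal arguments for $A$ and $B$. Then $\im W$ has a fixed sign, so no scaling is needed and $H$ is invertible. Hence $H_y$ and $-H_z$ have no common eigenvalue. The formula for commuting operators~\cite{dpg} reads
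\[
(H_y+H_z)^{-1}=\int_{\mathcal C}\frac{d\nu}{2\pi i}\,(\nu-H_y)^{-1}(\nu+H_z)^{-1}.
\]
The contour $\mathcal C$ encloses the spectrum of $H_y$ and none of that of $-H_z$. It consists of finitely many small circles and the boundary of a sector
\[
\Sigma=\{|\nu|\ge\nu_*,\ |\arg\nu|\le\vartheta\}.
\]
Expanding the polynomial $\rho p^n=\sum_jy^jf_{nj}(z)$, we obtain
\begin{equation}
F_{mn}=e^{-R}\sum_{j,l}\int_{\mathcal C}\frac{d\nu}{2\pi i}\,
\big[y^j(\nu-H_y)^{-1}y^l\big]\;v(f_{mj},f_{nl}),
\label{exact}
\end{equation}
where $v(f_1,f_2)=\int e^zf_1(\nu+H_z)^{-1}f_2\,dz$.

Let $Y$ and $Z$ be the solutions of $(\nu+H_z)h=0$ that are regular at $0$ and at $R$, respectively. Define $\{h_1,h_2\}=e^zQ(h_1'h_2-h_1h_2')$ and the constant $D=\{Y,Z\}$. Then
\begin{equation}
v(f_1,f_2)=\frac1D\int_0^R\!\!\int_0^Re^{z+z'}f_1(z)f_2(z')\,Y(z_<)Z(z_>)\,dz\,dz' .
\label{green}
\end{equation}

We now place the cut from $s=-ik$ along the curve on which $R=2ik/(s^2+k^2)$ is positive:
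\begin{equation}
s=-ik\sqrt{1-\frac{2i}{kR}}=-ik-\frac1R-\frac{c_0}{R^2}+O(R^{-3}).
\label{cut}
\end{equation}
On it $c=c_0+O(1/R)$. Label its lower edge, $\arg A\approx-\pi$, by $+$, and its upper edge, $\arg A\approx\pi$, by $-$. On the lower edge Eq.~(\ref{exact}) applies directly, with the path $\mathcal P_+=[0,R]$ in Eq.~(\ref{green}).

The upper edge needs a path that passes above $z=c$. Fix a smooth, compactly supported $\chi\ge0$ on $[0,\infty)$, with $\chi(x)=2x$ for $x\le2|c_0|^{1/2}$. For large $R$ define
\[
\mathcal P_-:\quad z=r(x)^2,\qquad r(x)=x+i\chi(x),\qquad 0\le x\le\sqrt R .
\]
The path $\mathcal P_+$ is the case $\chi=0$. Let $Y_\pm$, $D_\pm$ and $v_\pm$ denote the quantities computed along $\mathcal P_\pm$. Parametrize both paths by $\xi=x^2$, and put $Q_0=\xi(1-\xi/R)$ and $\|h\|^2=\int_0^R|h|^2(1+\xi)^{-4}d\xi$.

\begin{lemma}\label{len}
Let $c$ stay bounded and away from the path. There are $\vartheta$, $\nu_*$ and $C$, independent of large $R$, with the following property. If $\nu\in\Sigma$ and $(\nu+H_z)h=f$ on the path, with $h$ regular at both ends, then
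\[
|\nu|\,\|h\|+|\nu|^{1/2}\|Q_0^{1/2}\partial_\xi h\|\le C\|f\| .
\]
In particular $D_\pm\neq0$ on $\Sigma$.
\end{lemma}

\begin{proof}
The derivative terms of $H_z$ are $-\partial_zQ\partial_z-Q\partial_z$, and the rest is bounded. Multiply the equation by $\bar h\,r'(x)(1+\xi)^{-4}$, integrate over $\xi$ and take the real part. Note that $dz/d\xi=rr'/x$ is smooth and non-zero, and that $\re r'=1$.

After integration by parts, the first derivative term gives
\[
\re\int\frac{\xi(1-z/R)}{r'}\,\frac{|\partial_\xi h|^2\,d\xi}{(1+\xi)^{4}}\ \ge\ C^{-1}\|Q_0^{1/2}\partial_\xi h\|^2,
\]
with a remainder $O(\|Q_0^{1/2}\partial_\xi h\|\,\|h\|)$. Up to a remainder of the same size, the second gives $\frac12\int|h|^2\,\partial_\xi\big(Q_0(1+\xi)^{-4}\big)d\xi=O(\|h\|^2)$.

For small $\vartheta$ we have $\re(\nu r')\ge|\nu|/C$. The remainders are then absorbed when $\nu_*$ is large, leaving $\|Q_0^{1/2}\partial_\xi h\|^2+|\nu|\|h\|^2\le C\|f\|\|h\|$.
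\end{proof}

We claim that Eq.~(\ref{exact}) with $v_-$ gives $F_{mn}$ on the upper edge, provided that $D_-$ does not vanish at an eigenvalue of $H_y$. To see this, hold $R$ fixed and vary $c$, with $B=1/c$ and $A=1/(c-R)$. For $\im c<0$ no singularity lies between the two paths. So $v_-=v_+$, and the formula holds.

Now move $c$ out of the lower half-plane along the arc $|c_0|e^{i\varphi}$, $0\le\varphi\le\pi/2$. A neighbourhood of this arc meets neither $\mathcal P_-$ nor $(-\infty,0]$. The pair $(A,B)$ stays in the domain~(\ref{dom}), and arrives at the upper edge, $\arg A\approx\pi$, $\arg B\approx-\pi/2$.

By Lemma~\ref{len}, the integral over $\partial\Sigma$ is locally holomorphic in $c$. The remaining part of Eq.~(\ref{exact}) involves only a finite-dimensional spectral block $\hat H_y$ of $H_y$. It is meromorphic in $c$, with denominator $\det D_-(\hat H_y)$, which is non-zero for $\im c<0$. The identity theorem proves the claim.

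\subsection{The jump across the cut}

Let $R\to\infty$ along the cut. The potential $\gamma/(c+y)$ tends uniformly to $V$, and the form of the rest of $H_y$ decreases to that of $\mathcal L_y$. The resolvents of this rest converge strongly~\cite[Ch.~VIII]{kato}. They converge in norm too, being dominated by the compact operator $(1+\mathcal L_y)^{-1}$. Thus $H_y\to-M$ in the norm resolvent sense.

We may therefore fix $\mathcal C$ independently of $R$. Its circles surround the finitely many eigenvalues $\nu_0=-\alpha,\nu_1,\dots$ of $-M$ outside $\Sigma$. On $\mathcal C$ the square bracket in Eq.~(\ref{exact}) is $O(1/|\nu|)$, uniformly in $R$. Since $(H_y+\alpha)X=O(1/R)$, the simple eigenvalue inside the first circle is $-\alpha+O(1/R)$. For $j=l=0$ the residue of the bracket there tends to $[X]^2/[X^2]$.

Write $w=R-z$, so that $\rho p^n=(y+z)(y+w)^n/R$. On both paths,
\begin{equation}
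f_{20}=\frac{zw^2}{R},\qquad f_{nj}=O(1+|w|)\quad\text{for all other }(n,j).
\label{f}
\end{equation}
In particular $\|f_{nj}\|=O(R)$. Let $z_0$ be a large fixed number beyond which the paths coincide.

\medskip\noindent\emph{The sector.} Let $h_1$ solve $(\nu+H_z)h_1=f_1$ on $\mathcal P_-$, and let $h_2$ solve $(\nu+H_z)h_2=f_2$ on $\mathcal P_+$. The symmetry of $v$ and Green's identity on $[z_1,R]$ give, for $z_1\ge z_0$,
\[
v_+-v_-=\int_0^{z_1}e^zf_1h_2\,dz-\int_0^{z_1}e^zf_2h_1\,dz+\{h_1,h_2\}(z_1),
\]
each integral being taken along its own path. Average over $z_1\in[z_0,z_0+1]$ and apply Lemma~\ref{len}. This gives $v_+-v_-=O(R^2/|\nu|)$. So $\partial\Sigma$ contributes $O(R^2)$ to $e^R(F^+_{mn}-F^-_{mn})$.

\medskip\noindent\emph{The circles.} By Lemma~\ref{lexp} we can choose the closed discs to contain no integer, and to satisfy $\sigma\equiv\re\nu>-2$. Put $\zeta=e^zZ$.

\begin{lemma}\label{lz}
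For large $z_0$ and $R$, and uniformly on the discs, $Z$ can be normalized so that
\begin{align*}
\zeta&=z^{-\nu-1}(w/R)^\nu\,\big(1+O(1/Q)\big) &&(z,w\ge z_0),\\
|\zeta|&\le Cz^{-\sigma-1}\big((1+w)/R\big)^\sigma &&(z_0\le z\le R).
\end{align*}
\end{lemma}

\begin{proof}
Here primes denote $\partial_w$. We have $1/Q=1/w+1/z$ and $|Q'|\le1$. The equation for $Z$ becomes
\[
\big(Q(\zeta'+\zeta)\big)'=\Big(\nu+\frac zR+\frac{\gamma}{c-z}\Big)\zeta .
\]
For $z,w\geq z_0$, the function $\psi=\zeta'/\zeta$ therefore obeys
\[
\psi'=-\psi-\psi^2-\frac{Q'}{Q}\psi+\psi_0+O(Q^{-2}),\qquad \psi_0=\frac\nu w+\frac{\nu+1}{z}.
\]
So $d=\psi-\psi_0$ satisfies
\begin{equation}
d'=-\big(1+d+O(1/Q)\big)d+O(Q^{-2}).
\label{ric}
\end{equation}

For bounded $w$, as $R\to\infty$, the ratio $\zeta/\zeta|_{w=0}$ converges with its derivative to $e^{-w}{}_1F_1(1+\nu;1;w)$. At large $w$ this function behaves as $w^\nu/\Gamma(1+\nu)$, with logarithmic derivative $\nu/w+O(w^{-2})$. Choosing first $C_1$, then $z_0$, and then $R$ large, we have $|d|<C_1Q^{-2}$ at $w=z_0$.

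This inequality persists up to $w=R-z_0$. At a first point of equality, Eq.~(\ref{ric}) would give $|d|'\le-\frac14C_1Q^{-2}$, whereas $(C_1Q^{-2})'\ge-2C_1Q^{-3}$. This is impossible, since $Q\ge z_0/2$ is large.

Integrating $\psi$ from the midpoint $w=R/2$ proves the first formula. The second follows from it and from the convergence on $0\le w\le z_0$.
\end{proof}

By Lemma~\ref{lz}, $Z$ converges on bounded parts of the paths to the unique solution of the $R=\infty$ equation that behaves as $e^{-z}z^{-\nu-1}$. Its singularity at $z=0$ is at most logarithmic.

At $\nu=\nu_j$, the function $Y_\pm(z)$ converges to the eigenfunction of $M$, continued to $y=-z$. Normalize this eigenfunction to $y^{\nu_j}$ at $+\infty$. The two paths pass on opposite sides of the singularity $y=-c_0$, and so arrive at $\arg y=\pm\pi$. Hence $Y_\pm\sim e^{\pm i\pi\nu_j}z^{\nu_j}$ in the limit, and
\begin{equation}
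D_\pm(\nu_j)\to e^{\pm i\pi\nu_j}.
\label{D}
\end{equation}
After shrinking the discs, $D_\pm$ is bounded away from zero on them. This also verifies the proviso for using Eq.~(\ref{exact}) on the upper edge.

For $z\ge z_0$, the solution $Y_+/D_+-Y_-/D_-$ has zero Wronskian with $Z$. It therefore equals $\tau Z$, where $\tau=\{Y_-,Y_+\}/(D_+D_-)$. Near $z=c$, $Y$ is continuous, and
\[
e^zQ\,\partial_zY=-\gamma e^cY(c)\ln(z-c)+\text{a continuous function}.
\]
The logarithm reached along $\mathcal P_+$ exceeds the one reached along $\mathcal P_-$ by $2\pi i$. Evaluating the Wronskian as $z\to c$ gives
\begin{equation}
\tau=\frac{2\pi i\,\gamma\,e^c\,Y(c)^2}{D_+D_-}.
\label{tau}
\end{equation}
Thus $\tau$ is bounded on the discs. At $\nu=-\alpha+O(1/R)$ it tends to $-(2\pi/k)e^{c_0}X(-c_0)^2$, by Eq.~(\ref{D}).

Put $I(f)=\int_{z_0}^R\zeta f\,dz$. Splitting both integrals in Eq.~(\ref{green}) at $z_0$, and using $f_1,f_2=O(R)$ on the initial parts, gives
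\begin{equation}
v_+-v_-=\tau I(f_1)I(f_2)+O\big(R|I(f_1)|+R|I(f_2)|+R^2\big).
\label{dv}
\end{equation}
Lemma~\ref{lz}, Eq.~(\ref{f}) and $\sigma>-2$ imply
\begin{align*}
I(f_{20})&=O(R^{\max(2-\sigma,1)}\ln R),\\
I(f_{nj})&=O(R^{\max(1-\sigma,1)}\ln R)\quad\text{for all other }(n,j).
\end{align*}
By Lemma~\ref{lexp}, all of these are $o(R^{2+\re\alpha})$ on small enough discs, except $I(f_{20})$ on the first. There we take the residue at $\nu=-\alpha+O(1/R)$. Putting $z=Rx$ and using dominated convergence,
\[
\frac{I(f_{20})}{R^{2+\alpha}}\to\int_0^1x^\alpha(1-x)^{2-\alpha}dx=\frac{\Gamma(1+\alpha)\Gamma(3-\alpha)}{6}.
\]

Since $4+2\re\alpha>3$, the sector and the error terms in Eq.~(\ref{dv}) are negligible. Hence
\[
F_{22}^+-F_{22}^-=-\frac{\pi}{18k}\,e^{c_0}S\,R^{4+2\alpha}e^{-R}\,(1+o(1)),
\]
and the jumps of the other $F_{mn}$ are of smaller order. The last term of Eq.~(\ref{G}) does not contain $F_{22}$. By Lemma~\ref{lcont} its jump is of smaller order too. The coefficient of $F_{22}$ in $G$ is $9/48$, so
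\begin{equation}
G^+-G^-=-\frac{\pi}{96k}\,e^{c_0}S\,R^{4+2\alpha}e^{-R}\,(1+o(1)).
\label{jump}
\end{equation}

\subsection{Return to real time}

Invert the Laplace transform along a contour surrounding the half-strip. By Lemma~\ref{lcont}, there is a $\delta>0$ such that $G$ has no pole in $\re s\ge-\delta$, once this region is cut along the curve~(\ref{cut}) and its complex conjugate. Also, $G$ is bounded near $\pm ik$.

Moving the contour to the left leaves the two cut integrals and a remainder $O(e^{-\delta t})$. The two integrals are complex conjugates, because the symmetry $\mu\to-\mu$ makes $\Delta\beta_{\rm rel}$ real. Thus, for some fixed $R_0$,
\[
\Delta\beta_{\rm rel}=2\re\int_{R_0}^\infty\frac{dR}{2\pi i}\,\frac{ds}{dR}\,e^{st}\,(G^+-G^-)+O(e^{-\delta t}).
\]

Here $ds/dR=R^{-2}(1+o(1))$. The positive weight $e^{-R-t/R}$ concentrates at $R=\sqrt t$, with width $t^{1/4}$. The region $R<\sqrt t/4$ contributes $O(e^{-3\sqrt t})$. Outside it, Eq.~(\ref{cut}) gives $e^{st}=e^{-ikt-t/R-c_0t/R^2}(1+o(1))$. At the peak, the factor $e^{-c_0t/R^2}$ cancels $e^{c_0}$ in Eq.~(\ref{jump}). Finally, Laplace's method gives
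\[
\int_{R_0}^\infty R^{2+2\alpha}e^{-R-t/R}\,dR=\sqrt\pi\,t^{5/4+\alpha}e^{-2\sqrt t}\,(1+o(1)).
\]
The integral of the modulus is of the same order, so the $o(1)$ errors remain negligible. We have proved the following.

\begin{theorem}
Let $\alpha(k)$ be the eigenvalue of maximal real part of the operator~(\ref{M}), and let $S(k)\ne0$ be given by Eq.~(\ref{S}). For every fixed $k>0$, the temperature fluctuation governed by Eq.~(\ref{bte}) satisfies, as $t\to\infty$,
\begin{equation}
\begin{split}
\Delta\beta_{\rm rel}(k;t)={}&\frac{\sqrt\pi\,|S|}{96\,k}\;t^{5/4+\re\alpha}\,e^{-2\sqrt t}\\
&\times\Big(\sin\big(kt-\im\alpha\,\ln t-\arg S\big)+o(1)\Big).
\end{split}
\label{main}
\end{equation}
Moreover $-1/2<\re\alpha<2$ and $0<\im\alpha<1$. Physical units are restored by $t\to t/\tR$ and $k\to k\tR$.
\end{theorem}

\section{Results and Discussions}

Equation~(\ref{main}) replaces Eq.~(\ref{old}) at late times. Since $S\neq0$, no Fourier mode of the fluctuation decays exponentially. Lemma~\ref{lcont} also shows that $G$ continues meromorphically to the plane cut along the two half-lines $\pm ik+(-\infty,0]$. By Eq.~(\ref{jump}), both end points are true branch points. The two-cut picture found for a model in Ref.~\cite{kw} therefore holds for this collision integral.

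To isolate the effect of the scattered particles, drop $K$ from Eq.~(\ref{bte}). This is the calculation of Ref.~\cite{source} with a relaxation time proportional to $p$, and it gives
\[
\frac{\sin kt}{24\,kt}\int_0^\infty p^4e^{-p-t/p}\,dp\simeq\frac{\sqrt\pi}{24k}\,t^{5/4}e^{-2\sqrt t}\sin kt .
\]
It agrees with Eq.~(\ref{main}) on formally setting $V=0$, for which $\alpha=0$, $X=1$ and $S=4$. The complete collision integral multiplies the $e^{-ikt}$ component by $St^{\alpha}/4$. It changes the power of $t$, and it adds a logarithmic phase which is present at every $k$.

The exponent can be evaluated at both ends of the spectrum. Let $\Pi_\perp h=h-[h]$ and $V_\perp=\Pi_\perp V$. Eliminating the non-constant part of $X$ gives
\[
\alpha=[V]+\big[V_\perp(\mathcal L_y+\alpha-\Pi_\perp V\Pi_\perp)^{-1}V_\perp\big].
\]
As $k\to0$ or $k\to\infty$, $V$ tends boundedly to $2$ or $0$, and $\alpha$ has the same limit. The inverse then tends in norm to the compact operator $\mathcal L_y^{-1}$ on the range of $\Pi_\perp$.

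For small $k$ we have $[V]=2+4ik-16k^2+O(k^3)$ and $V_\perp=4ik(y-1)+O(k^2)$. For large $k$, $\sqrt k\,V_\perp$ is bounded and tends weakly to zero, so the second term is $o(1/k)$. The first is $[V]=2c_0e^{c_0}\mathrm{E}_1(c_0)$, where $\mathrm E_1$ is the exponential integral. Hence, with Euler's constant $\gamma_{\rm E}$,
\begin{equation}
\alpha(k)=
\begin{cases}
2+4ik-32k^2+o(k^2), & k\to0,\\[4pt]
\dfrac{\pi}{2k}+\dfrac ik\,(\ln2k-\gamma_{\rm E})+o(1/k), & k\to\infty .
\end{cases}
\end{equation}
The power of $t$ in Eq.~(\ref{main}) thus runs from $13/4$ for soft modes to $5/4$ for hard modes.

The shear viscosity of this gas is $\eta=48T^3/g$~\cite{dn}, and its enthalpy density is $\epsilon+P=4n_0T$. So $\tR=\eta/[3(\epsilon+P)]$, and the leading factor of the envelope is
\[
\exp\Big(-2\sqrt{3(\epsilon+P)\,t/\eta}\,\Big).
\]
Of two baths in the same equilibrium state, the more viscous one eventually has the larger envelope at any given wave number. Ref.~\cite{source} found the opposite trend for the profile of an expanding plasma at a fixed proper time. That trend does not extend to late times in the static bath.

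Equation~(\ref{main}) is asymptotic at fixed $k$, and no uniformity in $k$ is claimed. For $k\tR\ll1$, comparison with the sound damping factor $e^{-2k^2\tR t}$ suggests that it sets in only at $t\sim\tR(k\tR)^{-4}$, as estimated in Ref.~\cite{kw}. The proof concerns linear perturbations, Boltzmann statistics and elastic $\varphi^4$ scattering. It does not apply to the gluon plasma, for which a spectral gap has recently been reported~\cite{ss}.

\end{document}
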